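\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\hD}{\hat{\mathcal D}}
\newcommand{\Qo}{Q^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Physical solutions through capped feedback]
{Mean-field limits with a singular self-excitation. A short proof by capping the feedback.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delarue, Inglis, Rubenthaler and Tanr\'e on excitatory networks of integrate-and-fire neurons: the particle system and the delayed equation are tight for the Skorohod M1 topology, and their limit points are physical solutions of the mean-field equation. The main observation is that the physical jump condition can be recast as an inequality for the feedback capped at an arbitrary level. Both approximations satisfy this inequality exactly, and it is preserved under limits. They can therefore be treated together, with no estimate of their behavior on short time intervals. The initial condition is only required to be integrable and not to force a jump at time zero.
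\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ostojic, Brunel and Hakim \cite{OBH}, large excitatory networks of spiking neurons have often been modeled by the nonlinear equation
\begin{equation}\label{eq:X}
X_t=\xi+\int_0^t b(X_s)\,ds+\alpha e(t)+W_t-M_t,\qquad e(t)=\E(M_t),\qquad t\geq0.
\end{equation}
Here $X_t$ is the potential of a typical neuron, $W$ is a standard Brownian motion, $\alpha\in(0,1)$, and $M_t$ is the number of \emph{spikes} up to time $t$. A spike occurs when the potential reaches $1$, and lowers it by $1$. Smooth global solutions exist when $\alpha$ is small in terms of a deterministic starting point \cite{DIRT1}, but in general $e'$ may blow up \cite{CCP}.

Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT2} allowed $e$ to jump, and introduced \emph{physical} solutions, whose jumps obey a minimality rule. Their main result \cite[Theorem 4.4]{DIRT2} states that the empirical measures of the $N$-neuron network are tight for the M1 topology and that all their limit points are physical solutions. They prove the same for an equation with vanishing delay \cite[Theorem 4.6]{DIRT2}. Much of the proof consists of estimates on short time intervals: one near time zero for tightness, one for double spikes and cascades in the network, and a separate one for the delayed equation \cite[Lemma 5.2, Proposition 5.3, Lemma 5.11]{DIRT2}. A Brownian motion must then be identified under each limit law, and an iteration on square-root lower bounds shows that the jumps are not too small \cite[Proposition 2.7]{DIRT2}.

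This strategy has since been adapted to particles that are absorbed rather than reset \cite{NS,LS,HPRRS}, and the lower bound on the jumps was proved in that setting in \cite[Proposition 1.2]{HLS} and \cite[Proposition 3.5]{LS}. The closest earlier simplification is due to Cuchiero, Rigger and Svaluto-Ferro \cite{CRS}, for absorbed particles without drift. They obtain tightness from a decomposition into continuous and monotone parts, and they show that the map sending the feedback to the resulting loss is continuous. That limits are physical remains a separate theorem there \cite[Theorem 6.4]{CRS}; see also \cite{Baker}. For absorbed particles one can also construct a physical solution as the least fixed point of a monotone map \cite{CRS,LS2,BH}, but this alone does not identify the limit points of the particle system.

The aim of this paper is to prove the theorems of \cite{DIRT2}, with drift and resets, by a shorter argument. It has two ingredients. First, let $\Gamma[f](t)$ be the mean number of spikes up to time $t$ of a neuron that receives a prescribed input $\alpha f$, so that \eqref{eq:X} reads $e=\Gamma[e]$. We replace the rule on the jumps by the condition
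\begin{equation}\label{eq:intro}
\Gamma[e\wedge\lambda]\geq e\wedge\lambda\qquad\text{for every }\lambda\geq0.
\end{equation}
In words, the network does not need more than $\lambda$ units of feedback in order to produce its first $\lambda$ units of spikes. Both approximations satisfy \eqref{eq:intro} with no error term. The condition involves no left limits, and it passes to the limit by the same continuity of $\Gamma$ that is needed for the equation itself. It then excludes double spikes and a jump at time zero, and gives the upper bound on the jumps. This replaces all three short-time estimates. Second, we obtain the lower bound on the jumps by observing the Brownian motion at only two times and summing the resulting inequality (Lemma \ref{lem:lower}). To our knowledge, these two arguments are new.

The other ideas are borrowed. The process $Z=X+M$, the M1 topology, the crossing property and the first step of Lemma \ref{lem:lower} come from \cite{DIRT2}. Fixed-point maps like $\Gamma$ are used in \cite{DIRT1,HLS,CRS}, and Corollary \ref{cor:Gamma} is a counterpart of \cite[Proposition 2.1]{CRS}. Viewing the particle system as the nonlinear equation driven by the empirical measure of the noises goes back to Tanaka \cite{Tanaka}; see \cite{CDFM}. No result of these papers is used in the proofs, which rely only on textbook facts. As a by-product, the limits are strong solutions defined for all times, and the assumption on $\xi$ is weaker than in \cite{DIRT2}. We do not address uniqueness.

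Section \ref{se:2} relates \eqref{eq:intro} to physical solutions, and Section \ref{se:3} checks it for the two approximations. The theorems are stated in Section \ref{se:4} and proved in Section \ref{se:5}.

\section{The nonlinear equation: setting}\label{se:2}

\subsection{Physical solutions and standing assumptions}
We write $\Delta u(t)=u(t)-u(t-)$ and $u_t^*=\sup_{0\leq s\leq t}|u_s|$. The following notion is \cite[Definition 2.2]{DIRT2}.

\begin{defin}\label{def:phys}
A pair $(X,M)$ of c\`adl\`ag adapted processes is a physical solution if
\begin{enumerate}
\item each $M_t$ is integrable;
\item $\P(\Delta M_t\leq1)=1$ for each $t\geq0$;
\item almost surely, \eqref{eq:X} holds and $M_t=\#\{k\geq1:\tau_k\leq t\}$, where $\tau_0=0$ and
\begin{equation}\label{eq:tau}
\tau_k=\inf\{t>\tau_{k-1}:X_{t-}+\alpha\Delta e(t)\geq1\};
\end{equation}
\item at each discontinuity point $t$ of $e$,
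\[
\Delta e(t)=\inf\{\eta\geq0:\P(X_{t-}+\alpha\eta\geq1)<\eta\}.
\]
\end{enumerate}
\end{defin}

\begin{assumption}\label{as:1}
The drift $b$ is $K$-Lipschitz on $(-\infty,1]$. We extend it to $\R$ by the constant $b(1)$.
\end{assumption}

\begin{assumption}\label{as:2}
The variable $\xi<1$ is integrable and independent of $W$, and there are arbitrarily small $\eta>0$ such that $\P(\xi+\alpha\eta\geq1)<\eta$.
\end{assumption}

In \cite{DIRT2}, $\xi$ has moments of all orders and $\xi\leq1-\varepsilon_0$ for some $\varepsilon_0>0$, which implies Assumption \ref{as:2}.

\subsection{A neuron with a prescribed input}
Let $\cW$ be the separable Banach space of continuous $w:[0,\infty)\to\R$ with $w_t/t\to0$ at infinity, normed by $\|w\|=\sup_t|w_t|/(1+t)$. Let $\cP_1$ be the set of probability measures on $\cW$ with a finite first moment, equipped with the $1$-Wasserstein distance. Convergence in $\cP_1$ is equivalent to weak convergence together with convergence of the first moments \cite[Theorem 6.9]{Villani}. We denote by $\Qo$ the law of $\xi+W$. It belongs to $\cP_1$, by Doob's inequality on dyadic intervals.

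Let $\cM$ be the set of non-decreasing c\`adl\`ag functions $f:\R\to[0,\infty)$ that vanish on $(-\infty,0)$. A jump at $0$ is allowed. We write $f_n\to f$ for convergence at all continuity points of $f$. By monotonicity, convergence on a dense set is enough, and it implies
\begin{equation}\label{eq:mono}
f(t-)\leq\liminf_n f_n(t_n)\leq\limsup_n f_n(t_n)\leq f(t)\qquad\text{whenever }t_n\to t.
\end{equation}
Below, $C_t$ denotes a constant that depends only on $b$, $\alpha$ and $t$, and is non-decreasing in $t$.

\begin{lem}\label{lem:neuron}
For $w\in\cW$ and $f\in\cM$, there is a unique c\`adl\`ag solution of
\begin{equation}\label{eq:z}
z_t=w_t+\int_0^t b(z_s-m_s)\,ds+\alpha f(t),\qquad m_t=\Bigl\lfloor\bigl(\sup_{0\leq s\leq t}z_s\bigr)_+\Bigr\rfloor,\qquad t\geq0.
\end{equation}
Its restriction to $[0,t]$ is a measurable function of the restrictions of $w$ and $f$ to $[0,t]$. Set $x=z-m$, with $x_{0-}=w_0$ and $m=0$ at negative times. Then, for $t\geq0$, we have $x_t<1$ and
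\begin{align}
\Delta m_t&=\bigl\lfloor(x_{t-}+\alpha\Delta f(t))_+\bigr\rfloor,\label{eq:jump}\\
m_t&\leq z_t^*\leq C_t\bigl(1+\|w\|+f(t)\bigr).\label{eq:bound}
\end{align}
\end{lem}

\begin{proof}
For $k=1,2,\dots$, define successively $m_t^k=\#\{1\leq j<k:\tau_j\leq t\}$, the solution $z^k$ on $[0,\infty)$ of the Lipschitz equation
\begin{equation}\label{eq:zk}
z_t^k=w_t+\int_0^t b(z^k_s-m^k_s)\,ds+\alpha f(t),
\end{equation}
and $\tau_k=\inf\{t\geq0:z_t^k\geq k\}$. Then $z^{k+1}=z^k$ on $[0,\tau_k]$, so $\tau_{k+1}\geq\tau_k$, and we may set $z=z^k$ on $[0,\tau_k]$. Since $0\leq m^k\leq z^*$ on this interval, we have there
\begin{equation}\label{eq:gronwall}
z_t^*\leq(1+t)\|w\|+\alpha f(t)+\bigl(|b(0)|+2K\bigr)\int_0^t(1+z_s^*)\,ds.
\end{equation}
Gronwall's lemma gives the bound on $z^*$ in \eqref{eq:bound}, and hence $\tau_k\to\infty$.

The path $z$ has no negative jumps, so it attains its supremum on $[0,t]$. Thus $m_t=\#\{k:\tau_k\leq t\}$ and $z$ solves \eqref{eq:z}. By induction on $k$, any solution agrees with $z^k$ on $[0,\tau_k]$. Finally $z_t<m_t+1$, and $\tau_k=t$ if and only if $m_{t-}<k\leq z_t=m_{t-}+x_{t-}+\alpha\Delta f(t)$, which is \eqref{eq:jump}.
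\end{proof}

We write $z(w,f)$, $m(w,f)$, and so on, when the data need to be specified. If $w_0<1$, then $x_{t-}\leq1$ for all $t\geq0$. Since $\alpha<1$, \eqref{eq:jump} then gives
\begin{equation}\label{eq:single}
\Delta m_t=\Ind_{\{x_{t-}+\alpha\Delta f(t)\geq1\}}\qquad\text{whenever }\Delta f(t)\leq1.
\end{equation}
In particular, if also $f(0)=0$ and no jump of $f$ exceeds $1$, the spike times are given by the rule \eqref{eq:tau}, with $(x,f)$ in place of $(X,e)$.

For $Q\in\cP_1$ and $f\in\cM$, define $\Gamma_Q[f]\in\cM$ by
\[
\Gamma_Q[f](t)=\int m_t(w,f)\,Q(dw).
\]
Suppose that $f\leq\Gamma_Q[f]$ on $[0,t]$, so that $f(s)\leq\int z_s^*\,dQ<\infty$ for $s\leq t$. Integrating \eqref{eq:gronwall}, absorbing the term $\alpha f$ into the left-hand side and applying Gronwall's lemma, we get
\begin{equation}\label{eq:apriori}
f(t)\leq C_t\Bigl(1+\int\|w\|\,Q(dw)\Bigr).
\end{equation}

\subsection{A criterion in terms of capped inputs}

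\begin{defin}\label{def:adm}
A triple $(Q,\delta,f)\in\cP_1\times[0,1]\times\cM$ is admissible if, for all $t\geq0$ and $\lambda\geq0$,
\begin{align}
f(t)&=\Gamma_Q[f](t-\delta),\tag{A}\label{A}\\
f(t)\wedge\lambda&\leq\Gamma_Q[f\wedge\lambda](t).\tag{B}\label{B}
\end{align}
\end{defin}

When there is no delay, \eqref{B} is a condition on the jumps.

\begin{lem}\label{lem:cap}
Let $f=\Gamma_Q[f]$ and $x=x(w,f)$. Then \eqref{B} holds if and only if
\begin{equation}\label{eq:J}
\int\bigl\lfloor(x_{t-}+\alpha\eta)_+\bigr\rfloor\,dQ\geq\eta\qquad\text{for all }t\geq0\text{ and }\eta\in[0,\Delta f(t)].
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=f(t-)+\eta$ with $\eta\in[0,\Delta f(t)]$. The input $f\wedge\lambda$ agrees with $f$ before $t$ and jumps by $\eta$ at $t$. By \eqref{eq:jump},
\[
\Gamma_Q[f\wedge\lambda](t)=f(t-)+\int\bigl\lfloor(x_{t-}+\alpha\eta)_+\bigr\rfloor\,dQ .
\]
Hence \eqref{eq:J} is exactly \eqref{B} for the pairs $(t,\lambda)$ with $f(t-)\leq\lambda\leq f(t)$. These pairs suffice. Indeed, if $\lambda\geq f(t)$, then $f\wedge\lambda=f$ on $[0,t]$ and \eqref{B} is an equality. If $\lambda<f(t)$, there is $\rho\in[0,t]$ with $f(\rho-)\leq\lambda\leq f(\rho)$, and $\Gamma_Q[f\wedge\lambda](t)\geq\Gamma_Q[f\wedge\lambda](\rho)\geq\lambda$.
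\end{proof}

The next lemma says that a right-continuous solution cannot stop in the middle of a cascade.

\begin{lem}\label{lem:lower}
Let $e=\Gamma_{\Qo}[e]$ and $X=x(\xi+W,e)$. For each $t\geq0$, there are arbitrarily small $\eta>0$ such that $\P(X_t+\alpha\eta\geq1)<\eta$.
\end{lem}

\begin{proof}
Otherwise there is $a\in(0,1/2]$ such that
\begin{equation}\label{eq:mass}
\alpha\,\P(X_t+v\geq1)\geq v\qquad\text{for all }v\in(-\infty,a].
\end{equation}
Put $L(h)=\alpha(e(t+h)-e(t))$, $B_h=W_{t+h}-W_t$ and $\beta=\sup_{[0,1]}|b|$. Let $0\leq r<h$, with $h$ so small that $L(h)\leq a/2$ and $\beta h<1/4$. Define
\[
V=L(r)+\max(B_r,B_h)-\beta h,\qquad G=\{B_h^*\leq a/2\}.
\]
The pair $(V,\Ind_G)$ is independent of $X_t$, and $V\leq a$ on $G$.

On $G\cap\{X_t+V\geq1\}$ the neuron spikes during $(t,t+h]$. Indeed, suppose that it does not. As long as $X$ has stayed in $[0,1]$ since time $t$, and $u\leq h$, we have
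\[
X_{t+u}\geq X_t+L(u)+B_u-\beta h>\tfrac12-\tfrac14-\tfrac14=0 .
\]
Since $X<1$ and $X$ has no negative jumps on $(t,t+h]$, this therefore holds for all $u\leq h$. Taking $u=r$ and $u=h$ gives $\max(X_{t+r},X_{t+h})\geq X_t+V\geq1$, which is impossible.

By independence and \eqref{eq:mass}, it follows that
\[
L(h)\geq\alpha\,\P\bigl(G\cap\{X_t+V\geq1\}\bigr)\geq\E(V\Ind_G).
\]
Writing $\max(B_r,B_h)=B_r+(B_h-B_r)_+$, we find $\E(V)=L(r)+\sqrt{(h-r)/2\pi}-\beta h$. Outside $G$ we have $V\leq2B_h^*\leq4(B_h^*)^2/a$, so $\E(V\Ind_{G^c})\leq16h/a$ by Doob's inequality. With $c=\beta+16/a$, we obtain
\[
L(h)-L(r)\geq\sqrt{\frac{h-r}{2\pi}}-ch .
\]
Fix $\theta>0$. For large $n$, cut $[0,\theta/n]$ into $n$ equal intervals and sum this inequality over them:
\[
L(\theta/n)\geq\sqrt{\theta/2\pi}-c\theta .
\]
The right-hand side is positive if $\theta$ is small, and does not depend on $n$. This contradicts $L(0+)=0$.
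\end{proof}

\begin{prop}\label{prop:phys}
If $(\Qo,0,e)$ is admissible, then $e(0)=0$ and $(X,M)=(x,m)(\xi+W,e)$ is a physical solution with $\E(M_t)=e(t)$.
\end{prop}

\begin{proof}
By \eqref{A}, $\E(M_t)=e(t)<\infty$. Fix $t\geq0$, and write $D=\Delta e(t)$ and $F(\eta)=\P(X_{t-}+\alpha\eta\geq1)$, where $X_{0-}=\xi$. For $\eta<1/\alpha$, the left-hand side of \eqref{eq:J} equals $F(\eta)$, which is at most $1$. Hence \eqref{eq:J} rules out $\eta\in(1,1/\alpha)$, and gives
\begin{equation}\label{eq:upper}
D\leq1,\qquad F(\eta)\geq\eta\quad\text{for all }\eta\in[0,D].
\end{equation}
At $t=0$, this and Assumption \ref{as:2} force $e(0)=0$. Conditions (2) and (3) of Definition \ref{def:phys} now follow from \eqref{eq:single}, and so does the identity $F(D)=D$.

On $\{X_{t-}+\alpha D<1\}$ there is no spike at $t$, so $X_t=X_{t-}+\alpha D$. Thus, for $\eta>0$,
\[
F(D+\eta)-D=\P\bigl(1-\alpha\eta\leq X_{t-}+\alpha D<1\bigr)\leq\P(X_t+\alpha\eta\geq1).
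\]
By Lemma \ref{lem:lower}, $F(D+\eta)<D+\eta$ for arbitrarily small $\eta>0$. Together with \eqref{eq:upper}, this is condition (4).
\end{proof}

\section{Two families of approximate solutions}\label{se:3}

\subsection{The particle system}
Let $w^i=\xi^i+W^i$, $i\geq1$, be independent copies of $\xi+W$, and let $Q_N=N^{-1}\sum_{i\leq N}\mathrm{Dirac}(w^i)$. The network of $N$ neurons is
\begin{equation}\label{eq:particles}
(Z^{i,N},M^{i,N},X^{i,N})=(z,m,x)(w^i,\bar e^N),\qquad\bar e^N=\frac1N\sum_{i=1}^NM^{i,N}.
\end{equation}
In other words, $\bar e^N=\Gamma_{Q_N}[\bar e^N]$. The \emph{physical} solution of \cite[Section 3.1]{DIRT2} is selected by a cascade. At time $t$, the neurons at the threshold spike first, then those that they push to the threshold or beyond, and so on. With
\[
F_t(\eta)=\frac1N\#\{i\leq N:X^{i,N}_{t-}+\alpha\eta\geq1\},\qquad\eta_0=0,\qquad\eta_{j+1}=F_t(\eta_j),
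\]
the proportion that has spiked after $j$ rounds is $\eta_j$. This sequence is non-decreasing and eventually constant, and the rule is
\begin{equation}\label{eq:cascade}
\Delta\bar e^N(t)=\eta_\infty:=\lim_j\eta_j .
\end{equation}

\begin{lem}\label{lem:particles}
The system \eqref{eq:particles}--\eqref{eq:cascade} has a unique solution, and $(Q_N,0,\bar e^N)$ is admissible.
\end{lem}

\begin{proof}
The rule forces $\bar e^N$ to stay constant until some $X^{i,N}_{t-}$ equals $1$, and then to jump by $\eta_\infty\in[1/N,1]$. Construct $\bar e^N$ in this way, one jump after another. By \eqref{eq:single}, the proportion of neurons that spike at a jump time $t$ is $F_t(\eta_\infty)=\eta_\infty$, so the identity $\bar e^N=\Gamma_{Q_N}[\bar e^N]$ is preserved. By \eqref{eq:apriori}, the jump times do not accumulate.

If $F_t(\eta)<\eta$, then $\eta_j\leq F_t(\eta)$ for all $j$ by induction, and so $\eta_\infty<\eta$. Thus $F_t(\eta)\geq\eta$ for all $\eta\in[0,\Delta\bar e^N(t)]$. This gives \eqref{eq:J}, and Lemma \ref{lem:cap} applies.
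\end{proof}

\subsection{The delayed equation}
For $\delta\in(0,1)$, the delayed equation is
\begin{equation}\label{eq:delay}
(Z^\delta,M^\delta,X^\delta)=(z,m,x)(\xi+W,e_\delta),\qquad e_\delta(t)=\E(M^\delta_{t-\delta}).
\end{equation}
It determines $e_\delta$ uniquely, successively on $[0,\delta)$, $[\delta,2\delta)$, and so on. The same induction and \eqref{eq:single} show that $\Delta e_\delta\leq1$. The spike times therefore follow the rule \eqref{eq:tau} with $(X^\delta,e_\delta)$ in place of $(X,e)$, as in \cite[Section 3.2]{DIRT2}.

\begin{lem}\label{lem:delay}
The triple $(\Qo,\delta,e_\delta)$ is admissible.
\end{lem}

\begin{proof}
Condition \eqref{A} is \eqref{eq:delay}. Fix $\lambda\geq0$, write $\Gamma=\Gamma_{\Qo}$ and let $\rho=\inf\{s:e_\delta(s)>\lambda\}$. Before $\rho$ the cap has no effect, so $\Gamma[e_\delta\wedge\lambda]=\Gamma[e_\delta]\geq e_\delta$ there. For $t\geq\rho$,
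\[
\Gamma[e_\delta\wedge\lambda](t)\geq\Gamma[e_\delta\wedge\lambda](\rho-\delta)=\Gamma[e_\delta](\rho-\delta)=e_\delta(\rho)\geq\lambda.\qedhere
\]
\end{proof}

\section{Results}\label{se:4}

\subsection{The M1 topology}
Let $\hD([0,S])$ be the space of real c\`adl\`ag functions on $[0,S]$ that are left-continuous at $S$, with the M1 topology. It is Polish, and its Borel $\sigma$-field is generated by the evaluations \cite[Chapters 11 and 12]{Whitt}. By \cite[Theorem 12.5.1]{Whitt}, $u^n\to u$ in this space if and only if $u^n_t\to u_t$ on a dense set containing $0$ and $S$, and
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\sup_{t_1<t_2<t_3\leq t_1+\varepsilon}\operatorname{dist}\bigl(u^n_{t_2},[u^n_{t_1},u^n_{t_3}]\bigr)=0,
\]
where the brackets denote the segment between two points. If $u^n=y^n+g^n$ with $g^n$ non-decreasing, the supremum is at most the modulus of continuity of $y^n$ at $\varepsilon$. This gives the only convergence criterion that we need.

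\begin{lem}\label{lem:M1}
Let $y^n,y$ be continuous on $[0,S]$, with $y^n\to y$ uniformly. Let $g^n,g\in\hD([0,S])$ be non-decreasing, with $g^n\to g$ on a dense set containing $0$ and $S$. Then $y^n+g^n\to y+g$ for M1.
\end{lem}

\subsection{Limit points are physical solutions}
Fix $T>0$ and write $\hD=\hD([0,T+1])$. As in \cite{DIRT2}, we continue the path $z=z(w,f)$ after time $T$ by the noise alone:
\[
\tilde z_t=z_{t\wedge T}+w_t-w_{t\wedge T},\qquad t\in[0,T+1].
\]
Let $\mu[Q,f]\in\cP(\hD)$ be the law of $\tilde z$ under $Q$. Then
\[
\bar\mu_N:=\mu[Q_N,\bar e^N]=\frac1N\sum_{i=1}^N\mathrm{Dirac}(\tilde Z^{i,N}),\qquad\mu^\delta:=\mu[\Qo,e_\delta]=\mathrm{Law}(\tilde Z^\delta).
\]

Let $\mathsf z$ be the canonical process on $\hD$, and $\mathsf m_t=\lfloor(\sup_{s\leq t}\mathsf z_s)_+\rfloor$. We call $\mu\in\cP(\hD)$ \emph{physical up to time $T$} if there is a physical solution of the form $(X,M)=(x,m)(\xi+W,e)$, defined on $[0,\infty)$, such that $(\mathsf z_t)_{t<T}$ has under $\mu$ the law of $(X_t+M_t)_{t<T}$. Such a $\mu$ has the three properties required in \cite[Theorem 4.4]{DIRT2}:
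\begin{enumerate}
\item[(i)] $\mathsf z_0$ has the law of $\xi$;
\item[(ii)] $\bigl(\mathsf z_t-\mathsf z_0-\int_0^tb(\mathsf z_s-\mathsf m_s)\,ds-\alpha\langle\mu,\mathsf m_t\rangle\bigr)_{t\in[0,T)}$ is a Brownian motion;
\item[(iii)] $(\mathsf z-\mathsf m,\mathsf m)$ satisfies (1), (2) and (4) of Definition \ref{def:phys} on $[0,T)$.
\end{enumerate}

\begin{thm}\label{thm:particles}
Let $\Pi_N$ be the law of $\bar\mu_N$. The family $(\Pi_N)_{N\geq1}$ is tight in $\cP(\cP(\hD))$. For any weak limit $\Pi_\infty$, $\Pi_\infty$-almost every $\mu$ is physical up to time $T$.
\end{thm}

\begin{thm}\label{thm:delay}
The family $(\mu^\delta)_{\delta\in(0,1)}$ is tight in $\cP(\hD)$. Any weak limit as $\delta\to0$ is physical up to time $T$.
\end{thm}

\subsection{Convergence under uniqueness}
We also recover \cite[Theorems 4.7 and 4.9]{DIRT2}, in an almost sure form. Given $S>0$ and a c\`adl\`ag path $u$, let $\hat u\in\hD([0,S])$ be equal to $u$ on $[0,S)$ and to $u_{S-}$ at $S$.

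\begin{thm}\label{thm:chaos}
Assume that all physical solutions have the same function $e$, and let $S>0$ be a continuity point of $e$. Let $(Z,M)=(z,m)(\xi+W,e)$, and let $(Z^i,M^i)=(z,m)(w^i,e)$ be its independent copies. Almost surely, for every $i$,
\[
\hat Z^{i,N}\to\hat Z^i,\qquad\hat M^{i,N}\to\hat M^i,\qquad\frac1N\sum_{j=1}^N\hat M^{j,N}\to\hat e
\]
in $\hD([0,S])$ as $N\to\infty$. Likewise, as $\delta\to0$, $\hat Z^\delta\to\hat Z$ and $\hat M^\delta\to\hat M$ almost surely, and $\E(\hat M^\delta)\to\hat e$.
\end{thm}

\section{Proofs}\label{se:5}

\subsection{Continuity with respect to the data}
Write $y(w,f)=z(w,f)-\alpha f$ for the continuous part of $z$.

\begin{lem}\label{lem:cont}
Let $f\in\cM$. For $\Qo$-almost every $w$, the following holds. Whenever $w^n\to w$ in $\cW$ and $f_n\to f$ in $\cM$, we have $m(w^n,f_n)\to m(w,f)$ in $\cM$ and $y(w^n,f_n)\to y(w,f)$ locally uniformly.
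\end{lem}

\begin{proof}
We use the notation of \eqref{eq:zk} and set $y^k=z^k-\alpha f$. Under $\Qo$, each $\tau_k$ is a stopping time. By the strong Markov property, almost every $w$ satisfies
\[
\limsup_{h\downarrow0}\frac{w_{\tau_k+h}-w_{\tau_k}}h=+\infty\qquad\text{for all }k\text{ with }\tau_k<\infty .
\]
Fix such a $w$. The drift in \eqref{eq:zk} is locally bounded and $f$ is non-decreasing. So, if $\tau_k<\infty$, there are times $t>\tau_k$ arbitrarily close to $\tau_k$ at which $z_t^k>k$. By right-continuity, they can be chosen among the continuity points of $f$.

Mark with an index $n$ the objects built from $(w^n,f_n)$. We show by induction that $\tau_k^n\to\tau_k$ in $[0,\infty]$. Assume this for all indices less than $k$. By Gronwall's lemma and dominated convergence, for each $t$,
\[
(y^{n,k}-y^k)^*_t\leq\exp(Kt)\Bigl[(w^n-w)_t^*+K\int_0^t\bigl(|f_n-f|+|m^{n,k}-m^k|\bigr)\,ds\Bigr]\to0 .
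\]
At each of the times $t>\tau_k$ found above, we thus have $z^{n,k}_t>k$ for large $n$. Hence $\limsup_n\tau_k^n\leq\tau_k$. Conversely, if $\tau_k^n\to t<\infty$ along a subsequence, then \eqref{eq:mono} gives, along that subsequence,
\[
k\leq\limsup_n\bigl(y^{n,k}_{\tau_k^n}+\alpha f_n(\tau_k^n)\bigr)\leq y_t^k+\alpha f(t)=z_t^k,
\]
so that $\tau_k\leq t$. This completes the induction.

Given $t$, choose $k$ with $\tau_k>t$. Then $\tau_k^n>t$ for large $n$, so $y^n=y^{n,k}\to y^k=y$ uniformly on $[0,t]$. Moreover $m^n_t\to m_t$ unless $t$ is one of the $\tau_j$.
\end{proof}

\begin{cor}\label{cor:Gamma}
If $Q_n\to\Qo$ in $\cP_1$ and $f_n\to f$ in $\cM$, then $\Gamma_{Q_n}[f_n]\to\Gamma_{\Qo}[f]$ in $\cM$.
\end{cor}

\begin{proof}
By Skorohod's representation theorem, take $w^n\to w$ almost surely, with laws $Q_n$ and $\Qo$. The variables $\|w^n\|$ are uniformly integrable, since their means converge to that of $\|w\|$. If $t$ is a continuity point of $\Gamma_{\Qo}[f]$, then $\Delta m_t(w,f)=0$ almost surely, so $m_t(w^n,f_n)\to m_t(w,f)$ almost surely. By \eqref{eq:bound}, the means converge as well.
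\end{proof}

\subsection{Compactness of admissible triples}
The next statement is deterministic, and covers both approximations.

\begin{prop}\label{prop:compact}
Let $(Q_n,\delta_n,f_n)$ be any admissible triples with $Q_n\to\Qo$ and $\delta_n\to\delta$. Along a subsequence, $f_n$ converges to some $f$ such that $(\Qo,\delta,f)$ is admissible, and $\mu[Q_n,f_n]$ converges to some $\mu\in\cP(\hD)$. If $\delta=0$, then $\mu$ is physical up to time $T$.
\end{prop}

\begin{proof}
By \eqref{A}, $f_n\leq\Gamma_{Q_n}[f_n]$, so the $f_n$ are locally uniformly bounded by \eqref{eq:apriori}. By Helly's theorem, we may assume that $f_n\to f$ in $\cM$ and that $f_n(T)\to\ell$. By \eqref{eq:mono}, $\ell\geq f(T-)$.

Fix $\lambda\geq0$. Apply Corollary \ref{cor:Gamma} to $f_n\to f$ and to $f_n\wedge\lambda\to f\wedge\lambda$, and use \eqref{eq:mono} for the shifted times $t-\delta_n$. We obtain \eqref{A} and \eqref{B} for $(\Qo,\delta,f)$ at all but countably many $t$, and hence at all $t$ by right-continuity. Moreover $f(0)=0$, by \eqref{A} if $\delta>0$ and by Proposition \ref{prop:phys} if $\delta=0$. In particular, $f_n(0)\to0$.

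Take again $w^n\to w$ almost surely, with laws $Q_n$ and $\Qo$, and write
\[
\tilde z_t(w^n,f_n)=\bigl[y_{t\wedge T}(w^n,f_n)+w_t^n-w_{t\wedge T}^n\bigr]+\alpha f_n(t\wedge T).
\]
By Lemma \ref{lem:cont}, the bracket almost surely converges uniformly on $[0,T+1]$. The non-decreasing functions $f_n(\cdot\wedge T)$ converge to $f\Ind_{[0,T)}+\ell\Ind_{[T,T+1]}$ on a dense set containing both endpoints. By Lemma \ref{lem:M1}, $\tilde z(w^n,f_n)$ converges almost surely in $\hD$, to a path that agrees with $z(w,f)$ on $[0,T)$. Let $\mu$ be the law of this path. The last assertion follows from Proposition \ref{prop:phys}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:particles}}
Let $d$ be a bounded metric for the weak topology on $\cP(\hD)$. Let $\cK$ be the set of all limits of sequences $\mu[Q_n',f_n]$, where $(Q_n',0,f_n)$ is admissible and $Q_n'\to\Qo$. Proposition \ref{prop:compact} has three consequences.
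\begin{itemize}
\item Every element of $\cK$ is physical up to time $T$.
\item Every sequence as above satisfies $d(\mu[Q_n',f_n],\cK)\to0$, because each of its subsequences has a limit point in $\cK$.
\item The set $\cK$ is compact. Indeed, given $\nu_n\in\cK$, choose admissible triples $(Q_n',0,f_n)$ with $Q_n'$ within $1/n$ of $\Qo$ and $d(\mu[Q_n',f_n],\nu_n)\leq1/n$, and extract a convergent subsequence.
\end{itemize}
Almost surely, the empirical measures $Q_N$ converge weakly to $\Qo$ \cite[Theorem 11.4.1]{Dudley}, and their first moments converge by the law of large numbers. So $Q_N\to\Qo$ in $\cP_1$. By Lemma \ref{lem:particles}, $d(\bar\mu_N,\cK)\to0$ almost surely, and therefore
\[
r_N:=\int d(\mu,\cK)\,\Pi_N(d\mu)\to0 .
\]

Let $\varepsilon>0$. By Markov's inequality and inner regularity on a Polish space, there are compact sets $\cK_N\subset\{\mu:d(\mu,\cK)\leq r_N/\varepsilon\}$ with $\Pi_N(\cK_N)\geq1-2\varepsilon$. The set $\cK\cup\bigcup_N\cK_N$ is compact, so $(\Pi_N)$ is tight. Any weak limit satisfies $\int d(\mu,\cK)\,\Pi_\infty(d\mu)=0$, that is, $\Pi_\infty(\cK)=1$. \qed

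\subsection{Proof of Theorems \ref{thm:delay} and \ref{thm:chaos}}
Every sequence in $(0,1)$ has a subsequence $\delta_n$ that converges in $[0,1]$. Apply Proposition \ref{prop:compact} to the triples $(\Qo,\delta_n,e_{\delta_n})$, which are admissible by Lemma \ref{lem:delay}. It shows that $(\mu^\delta)$ is relatively compact, hence tight by Prohorov's theorem, and that its limits as $\delta\to0$ are physical up to time $T$. This proves Theorem \ref{thm:delay}.

Under the assumption of Theorem \ref{thm:chaos}, Proposition \ref{prop:phys} shows that $e$ is the only possible limit $f$ in Proposition \ref{prop:compact} when $\delta=0$. Hence $\bar e^N\to e$ almost surely and $e_\delta\to e$ in $\cM$, and $\E(M^\delta)\to e$ by Corollary \ref{cor:Gamma}. Now apply Lemma \ref{lem:cont} with $f=e$ and with the constant sequence $w^n=w^i$, or $w^n=\xi+W$. The exceptional set in that lemma does not depend on the approximating inputs, so these may be random. The times $0$ and $S$ are continuity points of $e$, and thus almost surely of $M$ and of each $M^i$. By \eqref{eq:mono}, all the monotone parts converge at $0$, and so do their left limits at $S$. Lemma \ref{lem:M1} then gives all the stated limits. \qed

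\end{document}
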